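\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\operatorname{ex}^+}
\newcommand{\Lo}{\operatorname{Lo}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Out-degree thresholds for oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christoph and Steiner proved that minimum out-degree $2^{(Ct)^t}$ forces every grounded tree on $t$ vertices. We strengthen their theorem in two directions. First, we show that $O(t)$ suffices for grounded trees of bounded in-degree, whatever their height, which is optimal. For arbitrary in-degrees and height $k\le \sqrt t/\ln^2t$ we obtain $O(t\log\log k)$. Second, we drop the assumption that the tree is grounded. For every oriented tree, the minimum out-degree forcing it in digraphs on at most $n$ vertices has order $1$, $n^{1/3}$ or $n^{1/2}$, and we determine which trees belong to each class.
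\end{abstract}

\section{Introduction}
In an undirected graph, minimum degree $t-1$ is enough to embed any tree on $t$ vertices greedily. In a digraph of large minimum out-degree this strategy breaks down, since almost all vertices may have in-degree one. Let us mention three ways around this difficulty.
\begin{itemize}
\item One can allow subdivisions. Chang, Cheng, Wang and Wei~\cite{CCWW} recently proved Mader's conjecture that large minimum out-degree forces a subdivision of any given acyclic digraph.
\item One can let the degree grow with the order $n$ of the host. Grzesik, R\"odl and Volec~\cite{GRV} showed that minimum out-degree $d$ yields a subdigraph with all in- and out-degrees $\Omega(d^2/n)$. Hence out-degree $O(\sqrt n)$ forces any fixed oriented tree.
\item One can restrict the tree. For instance, Gutowski and Kucheriya~\cite{GK} proved that minimum out-degree $2\ell$ forces the $1$-subdivision of the in-star with $\ell$ leaves.
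\end{itemize}

The limits of the third approach are known. A \emph{height function} of an oriented tree $T$ is a map $h:V(T)\to\ZZ$ that increases by one along every arc. We call the heights of the vertices of in-degree at least two \emph{junction heights}, and $T$ is \emph{grounded} if it has at most one junction height. Let $d(T)$ be the least $d$ such that every digraph of minimum out-degree at least $d$ contains $T$. Hons, Klimo\v{s}ov\'a, Kucheriya, Mik\v{s}an\'ik, Tkadlec and Tyomkyn~\cite{Hons} showed that $d(T)$ exists only if $T$ is grounded. They conjectured the converse, which Christoph and Steiner then proved.

\begin{theorem}[\cite{CS}]\label{thm:CS}
There is a constant $C$ such that $d(T)\le 2^{(Ct)^t}$ for every grounded tree $T$ on $t$ vertices.
\end{theorem}

Complete digraphs show that $d(T)\ge t-1$. Our first main result brings the upper bound close to this.

\begin{theorem}\label{thm:grounded}
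Let $T$ be a grounded tree on at most $t$ vertices.
\begin{enumerate}
\item[(i)] If all in-degrees in $T$ are at most $\Delta$, where $\Delta\ge1$, then $d(T)\le 12t(2+\ln\Delta)$.
\item[(ii)] If all directed paths in $T$ have length at most $k$, where $3\le k\le\sqrt t/\ln^2t$, then $d(T)\le Ct\ln\ln k$ for an absolute constant $C$.
\end{enumerate}
\end{theorem}

Thus $d(T)=\Theta(|V(T)|)$ for grounded trees of bounded in-degree, with no restriction on their height or out-degrees. Part~(i) also gives $d(T)=O(t\log t)$ for all grounded trees. This answers the question in~\cite{CS} of whether the growth is polynomial, exponential or doubly exponential.

Our second main result extends the existence statement of Theorem~\ref{thm:CS} to a result about all oriented trees. Let $\ex(n,T)$ be the largest minimum out-degree of a digraph on at most $n$ vertices that does not contain $T$. For $s<e$, call $[s,e]$ a \emph{span} of $T$ if $T$ has a path, not necessarily directed, with both ends at height $s$, with minimum height $s$ and with maximum height $e$. A junction height $e$ is \emph{deep} if $[e-2,e]$ is a span. We call $T$ \emph{nearly grounded} if it has exactly two junction heights $e<e'$, and
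\begin{itemize}
\item $e'-e$ is even and $e'$ is not deep;
\item $e$ is not deep, or $e'-e=2$.
\end{itemize}
An example is a directed path on four vertices with an additional in-neighbor attached to its second vertex and another to its fourth.

\begin{theorem}\label{thm:all}
For every oriented tree $T$ with at least one arc, as $n\to\infty$,
\[
\ex(n,T)=\begin{cases}
O(1)&\text{if $T$ is grounded,}\\
\Theta(n^{1/3})&\text{if $T$ is nearly grounded,}\\
\Theta(n^{1/2})&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The first case and the upper bound in the third case follow from~\cite{CS} and~\cite{GRV}, although our proof uses neither. Both theorems extend to forests: as noted in~\cite{CS}, the components can be embedded one after another, at an additive cost of the order of the forest.

\paragraph*{Organization.} Section~\ref{sec:aux} provides tools for collecting many disjoint copies of the pieces of a grounded tree. In Section~\ref{sec:embed} we assemble such copies and prove Theorem~\ref{thm:grounded}. Section~\ref{sec:all} contains the proof of Theorem~\ref{thm:all}.

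\paragraph*{Notation and Terminology.} Digraphs are finite and non-empty. They have no loops or parallel arcs, but opposite arcs are allowed. We write $|D|$ for the order of $D$, $\delta^+(D)$ for its minimum out-degree, $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of $v$, and $[m]=\{1,\dots,m\}$.

\section{Auxiliary lemmas}\label{sec:aux}
We begin by cutting a grounded tree $T$ on at most $t$ vertices into pieces. As in~\cite{Hons}, we repeatedly delete leaves of in-degree one, since these can be added back greedily when $\delta^+\ge t$. We may assume that more than one vertex remains. Then every sink has in-degree at least two, so all sinks have the same height. Every vertex has a directed path to a sink. Hence all other vertices have smaller height, and so have in-degree at most one.

The components left after deleting the sinks are therefore out-arborescences, which we call \emph{pieces}. A vertex of a piece has \emph{level} $i$ if its directed paths to sinks have length $i+1$. The vertices of level $0$ are the \emph{feet}. Every vertex of level $i+1$ has a child of level $i$, so
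\begin{equation}\label{eq:levels}
\text{a piece $B$ has at most $|B|/(i+1)$ vertices of level $i$.}
\end{equation}

Root the underlying tree of $T$ at a sink $g^*$. Each piece $B$ then \emph{hangs from} the first sink on the path from $B$ to $g^*$. The foot of $B$ adjacent to this sink is \emph{marked}, and the other sinks adjacent to $B$ are the \emph{child sinks} of $B$. Let $b_g$ be the total order of the pieces hanging from $g$, so that $b_g\ge1$ and $\sum_gb_g\le t$. We order the sinks linearly so that the child sinks of every piece precede the sink from which it hangs.

Our first lemma finds layered structures in which pieces can be embedded. Similar layers appear in~\cite{Hons}. Here a priority rule makes them disjoint, and the choice of $R$ allows us to avoid a set $F$ that may be far larger than the degree.

\begin{lemma}\label{lem:layers}
For each $\alpha$ in a finite index set, let $h_\alpha\ge0$ be an integer and let $r_{\alpha,i}$, $0\le i<h_\alpha$, be positive integers. Let $N>\sum_{\alpha,i}r_{\alpha,i}$ and $b$ be positive integers, and let $\delta^+(D)\ge2N+b$. Let $R$ be a smallest vertex set meeting every subdigraph of $D$ of minimum out-degree at least $N$, and let $F\subseteq V(D)$ satisfy $|F|<|R|$.

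Suppose that every vertex outside $F$ with at least $b$ out-neighbors in $R\cup F$ is given an index. Then for some $\alpha$ there are disjoint non-empty sets $X_0,\dots,X_{h_\alpha}\subseteq V(D)\setminus F$ such that all vertices of $X_0$ have index $\alpha$, and every vertex of $X_{i+1}$ has at least $r_{\alpha,i}$ out-neighbors in $X_i$.
\end{lemma}

\begin{proof}
We label vertices of $D-F$ one at a time. The label $(\alpha,0)$ is available to the vertices of index $\alpha$. The label $(\alpha,i+1)$ is available to the vertices with at least $r_{\alpha,i}$ out-neighbors labeled $(\alpha,i)$. In each step we give an unlabeled vertex an available label, choosing both so that the second coordinate is as large as possible. Once a label $(\alpha,h_\alpha)$ is used, the label classes $(\alpha,i)$ are the required sets. Suppose that this never happens.

Let $U$ be the set of vertices of $D-F$ that are unlabeled at the end. Each vertex of $U$ has fewer than $b$ out-neighbors in $R\cup F$ and fewer than $N$ labeled out-neighbors. It therefore has at least $N$ out-neighbors in $U\setminus R$. By the choice of $R$, this forces $U=\emptyset$.

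As $|F|<|R|$, there is a subdigraph $D'\subseteq D-F$ with $\delta^+(D')\ge N$. Let $v$ be the vertex of $D'$ labeled last. Consider a label $(\alpha,i)$ occurring on its out-neighbors in $D'$, and the step in which the last of them received it. In that step $v$ was unlabeled, so $(\alpha,i+1)$ was not available to $v$. Hence at most $r_{\alpha,i}$ out-neighbors of $v$ in $D'$ have this label. Summing over the labels shows that $v$ has out-degree less than $N$ in $D'$, a contradiction.
\end{proof}

We will apply Lemma~\ref{lem:layers} repeatedly and keep what we find in a stock. Suppose that every sink $g$ has a finite non-empty set of \emph{types}. A type $\sigma$ has an integer \emph{multiplicity} $q_\sigma\ge1$, a \emph{weight} $w_\sigma>0$ and a \emph{cost} $c_\sigma\ge1$. Put $C_g=\sum_\sigma q_\sigma c_\sigma$, summing over the types of $g$. Fix $0<\varepsilon\le w^*$ such that the types of each sink have total weight at most $w^*$, and set
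\[
H=2+\ln(w^*/\varepsilon).
\]

\begin{definition}[Stock]
A \emph{stock} is a sequence of vertex-disjoint subdigraphs of $D$, called \emph{blocks}. Each block has a marked vertex and a \emph{tag} $(s,g,\sigma)$, consisting of a \emph{side} $s\in\{1,2\}$, a sink $g$ and a type $\sigma$ of $g$. Its cost is $c_\sigma$.

Given $s$ and $g$, a vertex $v$ \emph{lacks} $\sigma$ if fewer than $q_\sigma$ blocks with tag $(s,g,\sigma)$ have their marked vertex in $N^-(v)$. Let $w_{s,g}(v)$ be the total weight of the types that $v$ lacks. We call $v$ \emph{$(s,g)$-ready} if $w_{s,g}(v)<\varepsilon$ and $v$ lies in no block of side $s$.
\end{definition}

The two sides allow a vertex in a block of one side to serve as a sink for the other. To decide which block to add next, we use prices, as in the analysis of the greedy set cover algorithm~\cite{Chv}. Put
\[
p_{s,g,\sigma}(v)=\frac{w_\sigma}{q_\sigma\, w_{s,g}(v)}
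\]
if $v$ lacks $\sigma$ and $w_{s,g}(v)\ge\varepsilon$, and $p_{s,g,\sigma}(v)=0$ otherwise. Fix positive integers $a$ and $r$.

\begin{lemma}\label{lem:demand}
Suppose that no vertex is $(s,g^*)$-ready for either side $s$. If $x$ has at least $2(a+r)$ out-neighbors in a set $G$, then there is a tag $(s,g,\sigma)$ such that
\begin{enumerate}
\item[(a)] for every sink $g'$ preceding $g$, at least $r$ out-neighbors of $x$ are $(s,g')$-ready;
\item[(b)] $\sum_{v\in N^+(x)\cap G}p_{s,g,\sigma}(v)\ge a\,c_\sigma/C_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s$ such that at least $a+r$ vertices of $N^+(x)\cap G$ lie in no block of side $s$. Let $g$ be the first sink for which $x$ has fewer than $r$ out-neighbors that are $(s,g)$-ready. Then (a) holds, and at least $a$ vertices $v\in N^+(x)\cap G$ have $w_{s,g}(v)\ge\varepsilon$. Each of these satisfies $\sum_\sigma q_\sigma p_{s,g,\sigma}(v)=1$. Therefore
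\[
\sum_\sigma q_\sigma\sum_{v\in N^+(x)\cap G}p_{s,g,\sigma}(v)\ge a=\sum_\sigma q_\sigma\frac{a\,c_\sigma}{C_g},
\]
and (b) holds for some $\sigma$.
\end{proof}

We fix one such tag and call it the \emph{demand} of $x$ with respect to $G$ and the current stock.

\begin{lemma}\label{lem:cost}
Suppose that the tag of every block was, just before the block was added, the demand of its marked vertex with respect to some subset of $G$. Then the total cost of the stock is at most $\frac{2H|G|}{a}\sum_gC_g$.
\end{lemma}

\begin{proof}
When a block with tag $(s,g,\sigma)$ and marked vertex $x$ is added, let each $v\in N^+(x)\cap G$ pay $p_{s,g,\sigma}(v)$, evaluated just before the addition. By (b), it suffices to show that for fixed $s$ and $g$ each vertex $v$ pays at most $H$ in total.

List the types of $g$ as $\sigma_1,\sigma_2,\dots$ in reverse order of the time at which $v$ stops lacking them, starting with those it always lacks. Put $S_i=w_{\sigma_1}+\dots+w_{\sigma_i}$. While $v$ lacks $\sigma_i$ we have $w_{s,g}(v)\ge S_i$, and $v$ makes at most $q_{\sigma_i}$ non-zero payments for this type. So $v$ pays at most $\sum_iw_{\sigma_i}/\max\{S_i,\varepsilon\}$. The terms with $S_i\le\varepsilon$ sum to at most $1$, and the next term is at most $1$. Each later term is at most $\ln(S_i/S_{i-1})$, and these sum to at most $\ln(w^*/\varepsilon)$.
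\end{proof}

Finally, we need a standard tail bound. Consider a bounded number of random \emph{picks} of vertices, where the distribution of each pick may depend on the past. The \emph{load} of a vertex is the sum, over the picks so far, of its conditional probabilities of being picked.

\begin{lemma}\label{lem:tail}
Suppose that no load ever exceeds $1/16$, and let $W$ be a vertex set determined by the history up to some moment. Given this history, the probability that at least $z$ later picks lie in $W$ is at most $e^{|W|/8-z}$.
\end{lemma}

\begin{proof}
Let $Z$ count the later picks in $W$ made so far, and let $\Lambda\le|W|/16$ be the load placed on $W$ since the given moment. As $1+(e-1)p\le e^{2p}$, the process $e^{Z-2\Lambda}$ is a supermartingale. Now apply Markov's inequality.
\end{proof}

\section{Embedding the tree}\label{sec:embed}
We keep the notation of Section~\ref{sec:aux}. For the first part of Theorem~\ref{thm:grounded}, every block will be a copy of a piece.

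\begin{proof}[Proof of Theorem~\ref{thm:grounded}(i)]
The types of a sink $g$ are the isomorphism classes of the pieces hanging from $g$, where isomorphisms must preserve the marked foot. Let $q_\sigma$ be the number of these pieces in the class $\sigma$, let $c_\sigma$ be their common order, and let $w_\sigma=1$. Then $C_g=b_g$. Put $\varepsilon=1$ and $w^*=\Delta$, so that $H=2+\ln\Delta$ and a ready vertex lacks no type. Set
\[
r=t,\qquad a=\lfloor4Ht\rfloor+1,\qquad N=2t,\qquad b=2(a+r).
\]
We have $2N+b\le8Ht+8t\le12Ht$. Let $\delta^+(D)\ge2N+b$, and let $R\ne\emptyset$ be as in Lemma~\ref{lem:layers}.

\medskip\noindent\textbf{Building the stock.}
Start with the empty stock, and repeat the following step while no vertex is $(s,g^*)$-ready for either side $s$. Let $F$ be the set of vertices in blocks and $G=R\cup F$. By Lemma~\ref{lem:cost} we have $|F|\le2Ht|G|/a<|G|/2$, and so $|F|<|R|$.

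Apply Lemma~\ref{lem:layers} with the tags as indices, giving each vertex its demand with respect to $G$. For $\alpha=(s,g,\sigma)$, let $h_\alpha$ be the top level of a piece of type $\sigma$ and $r_{\alpha,i}$ its number of vertices of level $i$. These numbers sum to less than $2t$. In the resulting layers we embed such a piece greedily from the top down, with level $i$ in $X_i$. We add this copy to the stock with tag $\alpha$. All its feet, including the marked one, had demand $\alpha$.

Since $D$ is finite, eventually some vertex is $(s,g^*)$-ready. Fix this side $s$.

\medskip\noindent\textbf{Assembling the tree.}
Say that a vertex is ready \emph{at time $\tau$} if it is ready with respect to the first $\tau$ blocks. Whenever we map a sink $g$ to a vertex $v$ that is $(s,g)$-ready at time $\tau$, we also map the pieces hanging from $g$ onto distinct blocks among the first $\tau$. We use blocks with the appropriate tags $(s,g,\sigma)$ and with marked vertices in $N^-(v)$, which exist because $v$ lacks no type. These pieces become \emph{pending}.

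First map $g^*$ to a vertex that is $(s,g^*)$-ready at the final time. While there is a pending piece, take the one whose block is latest, say block number $\tau+1$, and remove it from the pending pieces. For each of its child sinks $g'$, the image of the adjacent foot has $t$ out-neighbors that are $(s,g')$-ready at time $\tau$, by Lemma~\ref{lem:demand}(a). Map $g'$ to one of them that is not yet used.

This gives a homomorphism from $T$ to $D$, and we claim that it is injective. Distinct pieces receive distinct blocks, as tags record the sink. The image $v$ of a sink avoids all vertices used before it. Moreover, the times $\tau$ decrease during the procedure. So if $v$ was chosen as a ready vertex at time $\tau$, then every block put to use afterwards has side $s$ and is among the first $\tau$. By the definition of readiness, none of these blocks contains $v$.
\end{proof}

The factor $\ln\Delta$ is spent on supplying each vertex with the last few types it lacks. For part~(ii) we stop earlier. For each missing piece we keep only a directed path in the stock, and we complete it at random during the assembly.

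\begin{proof}[Proof of Theorem~\ref{thm:grounded}(ii)]
By part~(i) we may assume that $t$ is larger than any absolute constant we need. Put $L=\lceil\log_2k\rceil+1$, so that $L\le\ln t$. A piece with $\ell\le k$ levels has \emph{scale} $\lceil\log_2\ell\rceil\in\{0,\dots,L-1\}$. Its \emph{trunk} is the directed path from its root to its marked foot. A sink $g$ has two kinds of types.
\begin{itemize}
\item Each piece $B$ hanging from $g$ is a type, of multiplicity $1$, weight $|B|/b_g$ and cost $3|B|$.
\item If $q\ge1$ pieces of scale $j$ hang from $g$, there is a \emph{path type} of scale $j$, of multiplicity $q$, weight $1$ and cost $2^j$.
\end{itemize}
A piece $B$ of scale $j$ satisfies $2^j\le2|B|$, so $C_g\le5b_g$. Put $\varepsilon=L^{-2}$ and $w^*=L+1$, which gives $H=O(\ln\ln k)$.

For $0\le j<L$ and $0\le i<2^j$, let $n_{j,i}$ be the total number of vertices of level $i$ in pieces of scale $j$, and put
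\[
m_{j,i}=n_{j,i}+\Bigl\lceil\frac{t}{L^2(i+1)}\Bigr\rceil .
\]
Then $t/(2kL^2)\le m_{j,i}\le2t$ and $\sum_{j,i}m_{j,i}\le t+t+4k\le3t$. Set
\[
r=100t,\qquad a=\lceil5000Ht\rceil,\qquad N=1200t+1,\qquad b=2(a+r),\qquad Q=t^{5k}.
\]
Let $\delta^+(D)\ge2N+b$, and let $R$ be as in Lemma~\ref{lem:layers}. We show that $D$ contains $T$.

\medskip\noindent\textbf{Building the stock.}
We work in rounds and maintain a stock and a collection of vertex sets called \emph{lists}, both initially empty. A list is \emph{spoiled} once at least a quarter of its vertices have been picked. Let $F$ consist of all vertices that have been picked, have load at least $1/100$, lie in at least $Q$ lists, or lie in a spoiled list. Put $G=R\cup F$. We start a new round as long as $|F|<|R|$ and no vertex is $(s,g^*)$-ready for either side $s$.

In a round we apply Lemma~\ref{lem:layers}. A vertex whose demand with respect to $G$ is $(s,g,\sigma)$ gets the index $(s,j)$, where $j$ is the scale of $\sigma$. We take $h_{(s,j)}=2^j$ and $r_{(s,j),i}=200m_{j,i}$, and obtain an index $(s,j)$ and layers $X_0,\dots,X_{2^j}$.

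The \emph{value} of $x\in X_0$ is the position of its demanded sink in the order of the sinks. For $i=0,1,\dots$ and $x\in X_{i+1}$, choose disjoint sets $\Lo(x),\Up(x)\subseteq N^+(x)\cap X_i$ of size $100m_{j,i}$ such that no value in $\Lo(x)$ exceeds a value in $\Up(x)$. The value of $x$ is the least value in $\Up(x)$.

Fix $x_{2^j}\in X_{2^j}$, and for $i=2^j-1,\dots,0$ pick $x_i$ uniformly from $\Lo(x_{i+1})$. Let $P$ be the path $x_{2^j-1}\dots x_0$, and let $(s,g,\sigma)$ be the demand of $x_0$. Call a vertex \emph{accessible} if it can be reached from $P$ by zero or more steps from a vertex $x$ to a vertex of $\Up(x)$. Values do not increase along $P$ and do not decrease along such steps. So every accessible vertex has value at least that of $x_0$, and Lemma~\ref{lem:demand}(a) gives:
\begin{equation}\label{eq:access}
\text{for all $g'$ preceding $g$, each accessible vertex of $X_0$ has $r$ out-neighbors that are $(s,g')$-ready.}
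\end{equation}

If $\sigma$ is a path type, the new block is $P$. If $\sigma$ is a piece $B$, the new block is a copy of $B$, obtained as follows. Map the trunk onto the final segment of $P$. Then, going downwards, pick the image of every other vertex uniformly from the unpicked vertices of $\Up(x)$, where $x$ is the image of its in-neighbor.

If the picks of this round spoil a new list, the round is \emph{discarded}, although its picks and loads still count. Otherwise we add the block to the stock, with marked vertex $x_0$ and tag $(s,g,\sigma)$. If we add a block of path type, we also create the list $W(x)=\Up(x)\setminus V(P)$ for every accessible $x\notin X_0$.

Let us record four facts.
\begin{enumerate}
\item[(1)] A round makes at most $c_\sigma\le3t$ picks. At most $m_{j,i}$ of them are in $X_i$, each from at least $99m_{j,i}$ options. The layers are disjoint and avoid $F$, so loads never exceed $\frac1{100}+\frac1{99}<\frac1{16}$.
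\item[(2)] The lists created in one round have total size at most $4k(200t)^{2k}\le Q$. Hence every vertex lies in at most $2Q$ lists.
\item[(3)] Every list $W$ satisfies $|W|\ge99t/(2kL^2)$. As $k\le\sqrt t/\ln^2t$, this implies $e^{-|W|/8}\le Q^{-2}$.
\item[(4)] The blocks cover less than a quarter of every list. Indeed, a new list contains no picked vertex, a round that spoils it is discarded, and afterwards it lies in $F$.
\end{enumerate}

The process ends, since $F$ grows in every round. Let $\rho\ge1$ be the number of rounds and $Y$ the final number of spoiled lists. By Lemma~\ref{lem:tail} and facts (1)--(3), we have $\mathbb EY\le\mathbb E\rho/Q$. Fix an outcome with $Y\le\rho/Q$, and let $c$ be the total cost of its stock. At most $Y$ rounds are discarded, so $c\ge\rho/2$, and the number of picks is at most $c+3tY\le2c$. This number equals the total load. Bounding the four parts of $F$ in turn and using Lemma~\ref{lem:cost}, we get
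\[
|F|\le2c+200c+\rho+200tY\le206c\le\frac{2060Ht}{a}|G|<\frac{|G|}2 .
\]
Thus $|F|<|R|$, and the process ended because some vertex is $(s,g^*)$-ready.

\medskip\noindent\textbf{Assembling the tree.}
We follow the assembly in part~(i), with three changes.

First, a vertex $v$ that is $(s,g)$-ready lacks no path type, but may lack pieces of total order less than $\varepsilon b_g$. To these pieces we assign distinct blocks of the corresponding path types, with marked vertices in $N^-(v)$. We map their trunks onto the final segments of these paths.

Second, when such a piece is taken from the pending pieces, we complete it before mapping its child sinks. Going downwards, we pick the image of each vertex outside the trunk from the list $W(x)$ of its block, where $x$ is the image of its in-neighbor. The pick is uniform among the vertices that are unused and lie in no block.

Third, the image of each sink other than $g^*$ is picked uniformly among the unused ready out-neighbors provided by~\eqref{eq:access}. There are at least $99t$ of them.

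We now count only the picks and loads of the assembly, and abort as soon as a quarter of some list has been picked. Until then, by fact (4), each pick from a list $W$ for a vertex of level $i$ in a piece of scale $j$ has at least $|W|/2-1\ge33m_{j,i}$ options. The layers of a round are disjoint. So by~\eqref{eq:levels}, completing a piece $B$ adds at most $|B|L^2/(33t)$ to the load of any vertex. The completed pieces have total order at most $\varepsilon t$, and hence loads never exceed $\frac1{33}+\frac1{99}<\frac1{16}$.

There are at most $t$ picks, and each lies in at most $2Q$ lists. Apply Lemma~\ref{lem:tail} to each list $W$ just after the first pick in it, with $z=|W|/4-1$. By fact (3), we abort with probability at most $2tQ\cdot eQ^{-2}<1$. If we do not abort, we obtain a homomorphism from $T$ to $D$. It is injective by the argument in part~(i), since the vertices picked from lists avoid all blocks and all vertices used before.
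\end{proof}

\section{Trees that are not grounded}\label{sec:all}
In this section $T$ is any oriented tree on $t\ge2$ vertices, with heights $0,\dots,k-1$. Note that $[e-1,e]$ is a span if and only if $e$ is a junction height. Also, if $[s,e]$ is a span then so is $[s',e]$ for $s\le s'<e$, as we can shorten the path on both sides of a highest vertex.

We reduce Theorem~\ref{thm:all} to a question about words. A word $c_0\dots c_{k-1}$ of positive integers \emph{blocks} the span $[s,e]$ if $c_i>c_s$ for all $s<i\le e$. It is \emph{open} if it blocks no span. A \emph{window} of a longer sequence is a word formed by $k$ consecutive terms. Our lower bounds come from a generalization of the level digraphs of~\cite{Hons}.

\begin{lemma}\label{lem:lower}
Let $c:\ZZ\to[w]$ be a periodic sequence with no open window, such that $c_{i+1}\le c_i+1$ for all $i$. Then $\ex(n,T)=\Omega(n^{1/w})$.
\end{lemma}

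\begin{proof}
Let $p\ge2$ be a period. Take disjoint sets $V_i$, $i\in\ZZ/p\ZZ$, where $V_i$ is a copy of $[d]^{c_i}$. Add an arc from $x\in V_i$ to $y\in V_{i+1}$ if deleting the last letter of $y$ leaves a prefix of $x$. This digraph has at most $pd^w$ vertices, and all out-degrees equal $d$.

For any homomorphism from $T$ to this digraph, there is an $a$ such that the vertices of height $i$ are mapped to $V_{a+i}$ for all $i$. The window starting at $a$ blocks a span $[s,e]$. Along a path witnessing this span, the first $c_{a+s}$ letters of the image never change. The two ends of the path therefore have the same image.
\end{proof}

For the upper bounds we use a stationary random walk indexed by $T$, a standard tool for counting homomorphisms of trees.

\begin{lemma}\label{lem:upper}
If every sequence $c:\ZZ\to[w]$ has an open window, then $\ex(n,T)=O(n^{1/(w+1)})$.
\end{lemma}

\begin{proof}
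By compactness there is an $M$ such that every word in $[w]^M$ has an open window. Put
\[
\lambda=2Mn^{1/(w+1)},\qquad\rho=\frac1{2Mw^k},\qquad\delta=\frac{\rho}{2k}.
\]
Let $D$ have at most $n$ vertices and minimum out-degree $d\ge t^2\delta^{-t}\lambda$. We show that $D$ contains $T$.

Consider the random walk that moves to a uniformly random out-neighbor, with transition probabilities $P(u,v)\le1/d$. Let $\pi$ be a stationary distribution, and discard the vertices outside its support. Then $\pi(v)\le1/d\le1/\lambda$ for all $v$. The \emph{color} of $v$ is the integer $j\ge1$ with $\lambda^{-j-1}<\pi(v)\le\lambda^{-j}$. The vertices of color greater than $w$ have total mass at most $n\lambda^{-w-1}\le1/(2M)$. So with probability at least $1/2$, the first $M$ vertices of a stationary walk $Z_0,Z_1,\dots$ have colors in $[w]$. It follows that for some open word $c_0\dots c_{k-1}$, the sets $L_i$ of vertices of color $c_i$ satisfy
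\[
\PP[Z_i\in L_i\text{ for all }0\le i<k]\ge\rho .
\]
As long as $\PP[Z_{i'}\in L_{i'}\mid Z_i=v]<\delta$ for some consecutive heights $i,i'$, in either order, and some $v\in L_i$, delete $v$ from $L_i$. This lowers the displayed probability by at most $\delta\pi(v)$, so the total loss is at most $k\delta=\rho/2$. In the end we therefore have $\pi(L_i)\ge\delta$ for all $i$.

Define a random homomorphism $\phi:T\to D$ as follows. Map a root according to $\pi$ and extend along the edges of $T$. Use a step of the walk for an arc pointing away from the root, and a step of the time-reversed walk otherwise. A homomorphism $\phi$ then has probability
\[
\prod_{(x,y)\text{ arc of }T}\pi(\phi(x))P(\phi(x),\phi(y))\prod_{x\in V(T)}\pi(\phi(x))^{1-\deg(x)},
\]
so the choice of root is irrelevant. Let $E$ be the event that $\phi(x)\in L_{h(x)}$ for all $x$. By construction, $\PP[E]\ge\delta^t$. It now suffices to show that
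\begin{equation}\label{eq:collision}
\PP[E\text{ and }\phi(x)=\phi(y)]\le\lambda/d
\end{equation}
for all distinct $x,y\in V(T)$, since $\binom t2\lambda/d<\delta^t$.

We may assume that $h(x)\le h(y)$ and $c_{h(x)}=c_{h(y)}$. We claim that the path from $x$ to $y$ enters, through a forward arc, some vertex $z$ with $c_{h(z)}\le c_{h(x)}$. If the path has a vertex of height less than $h(y)$, let $z$ be the first vertex of height $h(y)$ after it. Otherwise the path witnesses a span $[s,e]$ with $s=h(x)$. As our word is open, $c_i\le c_s$ for some $s<i\le e$, and we let $z$ be the first vertex of height $i$ on the path. This proves the claim.

Taking $x$ as the root shows that $\PP[\phi(x)=u,\phi(z)=v]\le\pi(u)/d$. On $E$ we have $\pi(\phi(x))\le\lambda\pi(\phi(z))$, by the definition of the colors. Moreover, $\phi(x)$ and $\phi(y)$ are independent given $\phi(z)$, also when $z=y$. The probability in~\eqref{eq:collision} is therefore at most
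\[
\sum_{u,v}\frac{\lambda\pi(v)}d\,\PP[\phi(y)=u\mid\phi(z)=v]=\frac\lambda d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Call $i$ an \emph{ascent} of a sequence $c$ if $c_i>c_{i-1}$. A window that places a junction height on an ascent is not open.

\medskip\noindent\textbf{Upper bounds.}
Grounded trees are covered by Theorem~\ref{thm:grounded}. Constant words are open, so Lemma~\ref{lem:upper} with $w=1$ gives $O(n^{1/2})$ for every $T$. Now let $T$ be nearly grounded, with junction heights $e$ and $e+m$. To apply Lemma~\ref{lem:upper} with $w=2$, suppose that $c:\ZZ\to\{1,2\}$ has no open window.

If $e$ is not deep, then for every $i$ one of $i$ and $i+m$ is an ascent. No two ascents are consecutive. Considering $i,i+1,i+m,i+m+1$ thus shows that exactly one of $i$ and $i+1$ is an ascent. So the ascents form a parity class. As $m$ is even, any $i$ in the other class gives a contradiction.

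If $m=2$ and $c_i=1$, then the window placing $e$ at $i$ blocks no span ending at $e$. So $i+2$ is an ascent, that is, $c_{i+1}=1$ and $c_{i+2}=2$. The same argument for $i+1$ gives $c_{i+2}=1$, a contradiction. Hence all terms equal $2$, and every window is open, again a contradiction.

\medskip\noindent\textbf{Lower bounds.}
Let $T$ not be grounded. In each of the following cases we give a sequence for Lemma~\ref{lem:lower}.

\smallskip\noindent\textbf{Case 1.} Two junction heights have odd difference. Take the alternating sequence of $1$'s and $2$'s. Every window places one of the two heights on an ascent.

\smallskip\noindent\textbf{Case 2.} There are junction heights $e_1<e_2<e_3$ of the same parity. Write the two differences $e_2-e_1$ and $e_3-e_2$, in some order, as $2p\le2q$. Put $m=p+2q$ and $\theta=\frac12-\frac1{2m}$. Let $c_i=2$ if the fractional part of $\theta i$ lies in $[0,q/m)$, and $c_i=1$ otherwise. This sequence is periodic. Since $q/m\le\theta\le1/2$, no two consecutive terms equal $2$, so every $i$ with $c_i=2$ is an ascent. For each $a$, the three points $\theta(a+e_j)$ cut $\mathbb R/\ZZ$ into arcs of lengths $p/m$, $q/m$ and $q/m$. One of them thus lies in $[0,q/m)$, so some $a+e_j$ is an ascent.

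\smallskip\noindent\textbf{Case 3.} There are exactly two junction heights, their difference is even, and $T$ is not nearly grounded. Then we can name them $e_1,e_2$ so that $e_2$ is deep and $e_1-e_2\ne2$. The number $p=|e_1-e_2-1|$ is odd and at least $3$. Repeat periodically the word of length $p$ consisting of $122$ followed by copies of $12$. If $c_{a+e_2}=2$, the window starting at $a$ blocks $[e_2-1,e_2]$ or $[e_2-2,e_2]$. If $c_{a+e_2}=1$, then $a+e_1$ is an ascent, because $e_1\equiv e_2+1\pmod p$.

\smallskip\noindent\textbf{Case 4.} $T$ is nearly grounded, with junction heights $e$ and $e+m$. Repeat periodically the word of length $m+1$ consisting of $123$ followed by copies of $12$. Of any two consecutive positions, at least one is an ascent. As $e\equiv(e+m)+1\pmod{m+1}$, no window is open.

\smallskip
Lemma~\ref{lem:lower} gives $\Omega(n^{1/2})$ in the first three cases and $\Omega(n^{1/3})$ in the last.
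\end{proof}

\section{Concluding remarks}
We have not been able to decide whether $d(T)=O(t)$ for all grounded trees on $t$ vertices. When both the height and the maximum in-degree are large, our bound is only $O(t\log t)$. The proof of Theorem~\ref{thm:grounded}(i) shows where the difficulty lies: $\Delta$ can be replaced by the largest number of pairwise non-isomorphic marked pieces hanging from one sink. We also do not know of any grounded tree with $d(T)>t-1$. It would be interesting to know whether the undirected bound $t-1$ holds for all grounded trees.

\begin{thebibliography}{9}
\bibitem{CCWW} Y.~Chang, Y.~Cheng, Z.~Wang and S.~Wei. A proof of Mader's subdivision conjecture. arXiv:2612.22664, 2026.
\bibitem{CS} M.~Christoph and R.~Steiner. Proof of the KAMAK tree conjecture. arXiv:2505.21367, 2025.
\bibitem{Chv} V.~Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Math. Oper. Res.}, 4:233--235, 1979.
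\bibitem{GRV} A.~Grzesik, V.~R\"odl and J.~Volec. Subgraphs with a positive minimum semidegree in digraphs with large outdegree. arXiv:2408.06015, 2024.
\bibitem{GK} G.~Gutowski and G.~Kucheriya. Hunting for directed 2-spiders. In \emph{WG 2026}, LIPIcs 376, 21:1--21:6, 2026.
\bibitem{Hons} T.~Hons, T.~Klimo\v{s}ov\'a, G.~Kucheriya, D.~Mik\v{s}an\'ik, J.~Tkadlec and M.~Tyomkyn. Unavoidable subgraphs in digraphs with large out-degrees. arXiv:2504.20616, 2025.
\end{thebibliography}

\end{document}
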